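\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Learning Traps Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liang and Mu characterized the sets of Gaussian information sources on which a sequence of myopic agents can settle, and the frequencies with which those sources are used. We give a short, self-contained proof of their theorem. Posterior precision is squeezed between a one-step lower bound and a quadratic upper bound. The slack in the upper bound is an explicit square, and the frequencies can be read off from it. A single induction produces the open set of priors that sustains each outcome. We also prove the sharper form of the theorem, in which signal counts stay within a bounded distance of their limiting proportions.
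\end{abstract}

\section{Introduction}
A community that studies an unknown quantity through confounded sources also learns how to read those sources. What its early members choose to look at therefore affects what later members find worth looking at. \citet{LM18} analyze this feedback in a Gaussian model where each agent takes the observation that most improves his own prediction. They find two kinds of outcome.
\begin{itemize}
\item \emph{Efficient aggregation:} Agents find the set of sources that reveals the unknown fastest, and use it in the right proportions.
\item \emph{Learning traps:} Agents settle on a slower set, because no single observation from the faster set is attractive on its own.
\end{itemize}
Their main result, Theorem 2, covers both. The possible long-run sets are exactly those that are fastest among the sources in their own linear span.

The original argument passes through ten lemmas. Six lead to the fact that an asymptotic variance function has a unique minimizer. That function is not differentiable everywhere, so the analysis uses an exchange argument in the full-rank case, followed by an approximation by generic environments and a perturbation in the remaining case. The other four lemmas use first and second derivatives to compare discrete observations with infinitesimal ones. The frequencies within a set are imported from \citet{LMS}.

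We replace all of this with four short lemmas. The main saving comes from completing a square, in equation (\ref{eq:square}) below. Evaluated at a solution of a dual linear program, this identity bounds the speed of learning, and it shows that any sampling rule which attains the bound has the required frequencies. The proof uses no asymptotic variance function, no derivatives and no generic approximation, and it treats sets of every size alike. Beyond Gaussian updating, the only outside input is the basic theory of linear programming.

We prove the theorem in full, for every way of breaking ties. This includes the openness of the set of trapping priors, for which the 2018 text omits the details. The same tools give the planner's benchmark (their Theorem 1) in three lines. They also give the bounded-error version of the main theorem (their Appendix B.2), without the intermediate logarithmic estimates used there.

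\subsection{Related Literature}
All the theorems below are due to \citet{LM18}, whose paper was published in revised form as \citet{LM20}. Our contribution is the proof.\footnote{The only earlier proofs we know of are Liang and Mu's. Our comparisons and numbering refer to their May 2018 text. We have not checked them against the appendix of the journal version.} We keep several of their ideas: passing to the span of the signals chosen infinitely often, summing increments of precision, describing the speed of learning by an $\ell_1$ program, slightly favoring the rival signals to obtain a strict inequality, and building traps from priors that are diffuse outside the relevant span. Lemma \ref{lem:balance} is a version of the ``de-correlation'' argument of \citet{LMS}. In the exactly diagonal case, the choice rule it studies is the apportionment method of \citet{Huntington}.

The static tools come from experimental design. The geometry of the $\ell_1$ program and its dual goes back to \citet{Elfving}; see \citet{HJ} for the linear programming form, and \citet{Pukelsheim} for the variational formula behind (\ref{eq:square}). The vector in Lemma \ref{lem:dual} is the strict dual certificate of sparse recovery \citep{Fuchs,ZYC}.

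Adding design points one at a time is a classical procedure \citep{Wynn,Fedorov}. Lemma \ref{lem:speed} is essentially Lemma 10 of \citet{LM18}, with a direct proof. \citet{Mussmann} uses a closely related inequality for reciprocal variance to obtain a finite-horizon approximation ratio for greedy design. The counting argument in Appendix \ref{appx:bounded} is in the spirit of the perceptron mistake bound of \citet{Novikoff}.

\section{Framework}
The state $\theta\in\R^K$ has a normal prior with positive definite covariance matrix $\Sigma^0$. Agents care about $\omega=e'\theta$, where $e\neq0$ is fixed. (Liang and Mu take $e$ to be the first coordinate vector.) An observation of signal $j\in[N]=\{1,\dots,N\}$ is
\[
X_j=c_j'\theta+\epsilon_j,
\]
with fresh, independent standard normal noise. Agent $t=1,2,\dots$ sees all earlier observations and chooses one signal so as to minimize his posterior variance of $\omega$. Ties are broken arbitrarily. We write $m_j(t)$ for the number of the first $t$ agents who choose $j$.

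A set $\cA\subseteq[N]$ is \emph{spanning} if $e$ lies in the span of $\{c_j:j\in\cA\}$. We assume that $[N]$ is spanning. The \emph{closure} $\overline{\cA}$ consists of all $j\in[N]$ for which $c_j$ lies in that span.

A \emph{minimal spanning set} $\cS$ is one with no spanning proper subset. Equivalently, its vectors are linearly independent and $e=\sum_{i\in\cS}\beta_i^{\cS}c_i$ with every $\beta_i^{\cS}\neq0$. For such a set, define
\[
\phi(\cS)=\sum_{i\in\cS}|\beta_i^{\cS}|,
\qquad
\lambda_i^{\cS}=\begin{cases}|\beta_i^{\cS}|/\phi(\cS)& i\in\cS,\\ 0& i\notin\cS.\end{cases}
\]
We say that $\cS$ is \emph{best in} $\cB\subseteq[N]$ if it is the unique minimizer of $\phi$ among the minimal spanning subsets of $\cB$.

\section{Preliminaries}
After $q_j$ observations of each signal $j$, the precision matrix of $\theta$, the variance of $\omega$ and the precision of $\omega$ are
\[
P(q)=(\Sigma^0)^{-1}+\sum_j q_jc_jc_j',\qquad V(q)=e'P(q)^{-1}e,\qquad \tau(q)=1/V(q).
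\]
Their values at $q=m(t)$ are denoted by $P_t$, $V_t$ and $\tau_t$. Under the current belief, one more observation of $j$ lowers the variance of $\omega$ by
\begin{equation}\label{eq:gain}
G_j=\frac{\Cov(\omega,X_j)^2}{1+\Var(c_j'\theta)}.
\end{equation}
Each agent therefore chooses a signal with the largest $G_j$.

Let $y$ be any vector with $e'y=1$. Multiplying out the middle expression below gives
\begin{equation}\label{eq:square}
y'Py-\tau=(Py-\tau e)'P^{-1}(Py-\tau e)\ \geq\ \frac{\|Py-\tau e\|^2}{\|P\|}.
\end{equation}
Here $P=P(q)$ and $\tau=\tau(q)$, and the norms are the Euclidean norm and its operator norm.

We may replace any $c_i$ by $-c_i$, and we may rescale $e$. Neither operation affects agents' choices, the ranking of sets by $\phi$, or the vectors $\lambda^{\cS}$. Given a minimal spanning set $\cS$, we can thus \emph{normalize at $\cS$}: after relabeling, $\cS=\{1,\dots,k\}$ and
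\begin{equation}\label{eq:normal}
\phi(\cS)=1,\qquad e=\sum_{i\in\cS}\lambda_ic_i,\qquad \lambda_i:=\lambda_i^{\cS}>0,\qquad\sum_{i\in\cS}\lambda_i=1.
\end{equation}
In this case we write $\lambda=(\lambda_1,\dots,\lambda_k)'$, $\Lambda=\diag(\lambda)$ and $\one=(1,\dots,1)'\in\R^k$.

\section{Optimal Benchmark}
Let $m^*(t)$ be any allocation of $t$ observations that minimizes $V$.

\begin{theorem}[Liang and Mu]\label{thm:planner}
If $\cS^*$ is best in $[N]$, then $m^*(t)/t\to\lambda^{\cS^*}$.
\end{theorem}

This result is a by-product of our argument and is not used to prove the main theorem.

\section{Main Results}
Myopic agents need not find the set that is best in $[N]$. The relevant notion is a local one.

\begin{definition}
A minimal spanning set $\cS$ is \emph{subspace-optimal} if it is best in $\overline{\cS}$.
\end{definition}

\begin{assumption}[Unique Minimizer in Every Subspace]\label{ass:unique}
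For each spanning set $\cA$, some minimal spanning set is best in $\overline{\cA}$.
\end{assumption}

\begin{theorem}[Liang and Mu]\label{thm:main}
(a) Let $\cS$ be subspace-optimal. There is a nonempty open set of priors from which, however ties are broken, every agent chooses a signal in $\cS$ and $m(t)/t\to\lambda^{\cS}$.

(b) Let Assumption \ref{ass:unique} hold. From every prior, and however ties are broken, $m(t)/t\to\lambda^{\cS}$ for some subspace-optimal set $\cS$.
\end{theorem}

In both parts the limit is positive exactly on $\cS$. The prior mean plays no role, so openness refers to the covariance matrix $\Sigma^0$. The convergence can be sharpened as follows.

\begin{proposition}[Liang and Mu]\label{prop:bounded}
In both parts of Theorem \ref{thm:main}, $m(t)=t\lambda^{\cS}+O(1)$. In particular, signals outside $\cS$ are chosen only finitely often.
\end{proposition}

\section{Intuitions for Main Results}
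\subsection{Convergence}
Think of $y$ in (\ref{eq:square}) as a shift of the state that raises $\omega$ by one unit. Signal $j$ detects this shift with strength $(c_j'y)^2$, and $y'Py$ adds up the evidence against it. Precision about $\omega$ cannot exceed this total.

When $\cS$ is best in a subspace, duality supplies a shift that the members of $\cS$ detect with strength $1$, in normalized units, and that the other signals in the subspace detect with strictly smaller strength. So precision grows at rate at most $1$, and each observation of one of those other signals lowers the ceiling by a fixed amount.

Myopic agents reach this ceiling to first order. Since $\omega$ is an average of the quantities measured by $\cS$, one of them has covariance with $\omega$ at least as large as the variance of $\omega$. Once these quantities are well known, observing that one raises precision by at least $1-o(1)$. Hence the square in (\ref{eq:square}) is negligible, which means that $P_ty/t$ is close to $e$. The first vector is approximately $\sum_{i\in\cS}(m_i(t)/t)c_i$ and the second is $\sum_{i\in\cS}\lambda_ic_i$, so the frequencies are determined.

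\subsection{Traps}
Suppose the quantities measured by $\cS$ are precisely known and nearly independent, with precisions proportional to $\lambda$. A signal that gets ahead of its share loses value relative to the others, so choices within $\cS$ preserve these proportions. The dual vector shows that rival signals inside the span are worse. Signals outside the span contain a confounder about which $\cS$ teaches nothing, and a diffuse prior on that confounder keeps them unattractive forever.

\section{Conclusion}
The characterization of learning traps rests on a lower bound for the gain from one myopic observation and on an upper bound whose slack is known exactly. The dual vector that makes the bounds meet also protects a trap from rival signals, and it limits those rivals to finitely many observations. We have treated only the baseline model. With several payoff-relevant states the planner's problem is no longer the linear program used here, and we make no claim about that extension.

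\appendix
\section{Appendix}
Appendix \ref{appx:static} contains two static lemmas and the proof of Theorem \ref{thm:planner}. The two parts of Theorem \ref{thm:main} are then proved independently of each other, and Proposition \ref{prop:bounded} comes last.

\subsection{Two Lemmas and the Proof of Theorem \ref{thm:planner}}\label{appx:static}
We use the following standard facts \citep[see][]{Schrijver}. If $p\geq0$ and the program $\min\{p'x: Fx=e,\ x\geq0\}$ is feasible, then it has a solution whose positive entries index linearly independent columns of $F$. Its value equals $\max\{e'y:F'y\leq p\}$, and this maximum is attained.

\begin{lemma}\label{lem:dual}
Let $\cS$ be best in $\cB$, and normalize at $\cS$. There are $y\in\R^K$ and $\rho\in(0,1)$ such that
\[
e'y=1,\qquad c_i'y=1\quad(i\in\cS),\qquad |c_j'y|\leq\rho\quad(j\in\cB\setminus\cS).
\]
\end{lemma}

\begin{proof}
Choose $\rho\in(0,1)$ so that $\rho\,\phi(\cS')\geq1$ for every other minimal spanning set $\cS'\subseteq\cB$. Put $p_j=1$ on $\cS$ and $p_j=\rho$ on $\cB\setminus\cS$. Minimize $\sum_{j\in\cB}p_j|\beta_j|$ subject to $\sum_{j\in\cB}\beta_jc_j=e$. This is a program of the above form, with columns $\pm c_j$. It has a solution with linearly independent support, and that support is a minimal spanning set. The set $\cS$ costs $1$ and any other set $\cS'$ costs at least $\rho\,\phi(\cS')\geq1$, so the value is $1$.

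Duality gives $y$ with $e'y=1$ and $|c_j'y|\leq p_j$ for all $j\in\cB$. Finally, $1=e'y=\sum_{i\in\cS}\lambda_i\,c_i'y$ is an average, with positive weights, of numbers that are at most $1$. Each of them must equal $1$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\cS$ be best in $\cB$. For each $t$, let $q(t)$ be an allocation of $t$ observations, and suppose $q_j(t)$ is bounded for each $j\notin\cB$. If $\liminf_t\tau(q(t))/t\geq\phi(\cS)^{-2}$, then $q(t)/t\to\lambda^{\cS}$.
\end{lemma}

\begin{proof}
Normalize at $\cS$ and take $y,\rho$ from Lemma \ref{lem:dual}. Write $P=P(q(t))$, $\tau=\tau(q(t))$ and $r=\sum_{j\notin\cS}q_j(t)$. By the hypothesis and (\ref{eq:square}),
\[
t-o(t)\ \leq\ \tau\ \leq\ y'Py\ =\ \sum_jq_j(t)(c_j'y)^2+O(1)\ \leq\ t-(1-\rho^2)r+O(1).
\]
Thus $r=o(t)$, $\tau=t+o(t)$ and $y'Py-\tau=o(t)$. As $\|P\|=O(t)$, inequality (\ref{eq:square}) gives $\|Py-\tau e\|=o(t)$. But $Py=\sum_{i\in\cS}q_i(t)c_i+O(1+r)$. Therefore
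\[
\sum_{i\in\cS}\frac{q_i(t)}{t}\,c_i\ \longrightarrow\ e=\sum_{i\in\cS}\lambda_ic_i,
\]
and linear independence yields $q_i(t)/t\to\lambda_i$ for each $i\in\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planner}]
Normalize at $\cS^*$. The planner can take $q_i\geq\lfloor\lambda_it\rfloor$ observations of each $i\in\cS^*$ and estimate $\omega$ by the $\lambda$-weighted sum of the sample means. The mean squared error is $\sum_i\lambda_i^2/q_i\leq(1+o(1))/t$, and it bounds $V(m^*(t))$ from above. Apply Lemma \ref{lem:rigid} with $\cB=[N]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} Part (a)}\label{appx:a}

\subsubsection{Choices within $\cS$}
Normalize at a minimal spanning set $\cS$ and let $\xi=(c_1'\theta,\dots,c_k'\theta)'$, so that $\omega=\lambda'\xi$. Let $Q$ be the precision matrix of $\xi$ under the current belief. Conditional on $\xi$, signal $X_j$ is normal, with mean $a_j'\xi$ plus a constant and with variance $\sigma_j^2\geq1$. Put $v_j=a_j/\sigma_j$. As evidence about $\xi$, signal $j$ is equivalent to $v_j'\xi$ plus standard normal noise. Observing it changes $Q$ to $Q+v_jv_j'$, and
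\begin{equation}\label{eq:effective}
G_j=\frac{(v_j'Q^{-1}\lambda)^2}{1+v_j'Q^{-1}v_j}.
\end{equation}
Both $Q$ and the $v_j$ are continuous functions of the current covariance matrix of $\theta$. For $i\in\cS$, the vector $v_i$ is the $i$-th coordinate vector. An observation from $\cS$ depends on $\theta$ only through $\xi$. It therefore leaves the conditional law of $\theta$ given $\xi$ unchanged, and with it every $v_j$.

For $q\in\R^k$ with sum $n$, define the \emph{imbalance} $d(q)=\max_i(q_i-\lambda_in)$. The numbers $q_i-\lambda_in$ add up to zero, so
\begin{equation}\label{eq:twosided}
|q_i-\lambda_in|\leq k\,d(q)\qquad(i\in\cS).
\end{equation}

\begin{lemma}\label{lem:balance}
For each $\kappa>0$ there is $L>0$ with the following property. Suppose $Q=\diag(q)+E$, where $\|E\|\leq\kappa$, $n=\sum_iq_i\geq L$, and $q_i\geq\lambda_in/2$ for all $i\in\cS$. Then
\begin{equation}\label{eq:expand}
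(Q^{-1}\lambda)_i=\frac{\lambda_i}{q_i}+O(n^{-2}),\qquad \sqrt{G_i}=\frac{\lambda_i}{q_i}+O(n^{-2})\qquad(i\in\cS).
\end{equation}
If the agent chooses some $i\in\cS$, so that $q_i$ rises by one, the new imbalance is at most $\max\{d(q),L\}$. The number $L$ and the implied constants depend only on $\lambda$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $D=\diag(q)$. For $n\geq4\kappa/\min_i\lambda_i$, both $D^{-1}$ and $Q^{-1}$ have norm $O(1/n)$. Hence $Q^{-1}-D^{-1}=-D^{-1}EQ^{-1}=O(n^{-2})$. This gives the first formula in (\ref{eq:expand}). The second follows from (\ref{eq:effective}), whose denominator is $1+O(1/n)$.

Some $l\in\cS$ has $q_l\leq\lambda_ln$. The chosen signal has $G_i\geq G_l$, so $\lambda_i/q_i\geq1/n-O(n^{-2})$. Multiplying by $nq_i\leq n^2$ gives $q_i-\lambda_in\leq O(1)$. The observation raises this excess by at most one and lowers all the others. Take $L$ large enough to cover both this bound and the threshold on $n$.
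\end{proof}

\subsubsection{An Open Set of Priors}
Now let $\cS$ be subspace-optimal, and take $y,\rho$ from Lemma \ref{lem:dual} with $\cB=\overline{\cS}$. Extend $\xi$ to a system of linear coordinates $(\xi,\zeta)$ for $\theta$, with $\zeta$ absent if $k=K$. Write $c_j'\theta=\alpha_j'\xi+\gamma_j'\zeta$.

Consider the prior under which $\xi$ and $\zeta$ are independent, $\xi$ has precision $T\Lambda$, and $\zeta$ has covariance $MI$. Whatever $T>0$ is,
\[
v_j=\alpha_j\big/\sqrt{1+M\|\gamma_j\|^2}.
\]
If $j\in\overline{\cS}\setminus\cS$, then $\gamma_j=0$ and $|v_j'\one|=|c_j'y|\leq\rho$. If $j\notin\overline{\cS}$, then $\gamma_j\neq0$ and $v_j\to0$ as $M\to\infty$. So we can fix $M$, $\bar\rho<1$ and $R<\infty$, none depending on $T$, such that this prior satisfies
\begin{equation}\label{eq:open}
\|Q-T\Lambda\|<1,\qquad |v_j'\one|<\bar\rho\quad\text{and}\quad\|v_j\|<R\qquad(j\notin\cS).
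\end{equation}
For each $T$, these strict inequalities define a nonempty open set of priors. We show that this set has the required property when $T$ is large.

Start from any prior satisfying (\ref{eq:open}), and take $L$ from Lemma \ref{lem:balance} with $\kappa=1$. At time $t$ put $q_i=T\lambda_i+m_i(t)$ for $i\in\cS$. We claim that the first $t$ agents all choose from $\cS$ and that $d(q)\leq L$. This is true at $t=0$.

Suppose it is true at $t$. Then $n=T+t$, $\|Q-\diag(q)\|<1$, and the $v_j$ still have their initial values. By (\ref{eq:twosided}), $|q_i-\lambda_in|\leq kL$. For large $T$, Lemma \ref{lem:balance} therefore applies, and $\lambda_i/q_i=1/n+O(n^{-2})$. By (\ref{eq:effective}), (\ref{eq:expand}) and (\ref{eq:open}),
\[
\sqrt{G_i}=\frac1n+O(n^{-2})\quad(i\in\cS),\qquad
\sqrt{G_j}\leq|v_j'Q^{-1}\lambda|\leq\frac{\bar\rho}{n}+O(n^{-2})\quad(j\notin\cS).
\]
The implied constants depend only on $\lambda$ and $R$. Since $n\geq T$, one sufficiently large $T$ makes agent $t+1$ strictly prefer $\cS$, whatever $t$ is. Lemma \ref{lem:balance} then keeps the imbalance at most $L$, which completes the induction.

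Thus only signals in $\cS$ are ever chosen, and $|m_i(t)-\lambda_it|=|q_i-\lambda_in|\leq kL$ for all $t$ and all $i\in\cS$. This proves part (a), together with its case of Proposition \ref{prop:bounded}.\qed

\subsection{Proof of Theorem \ref{thm:main} Part (b)}\label{appx:b}
Subscripts $t$ on variances and covariances refer to the belief after $t$ observations.

\begin{lemma}\label{lem:speed}
Let $\cS$ be any minimal spanning set, and let $s_t=\max_{i\in\cS}\Var_t(c_i'\theta)$. Then
\[
\tau_{t+1}-\tau_t\geq\frac{1}{\phi(\cS)^2(1+s_t)}.
\]
\end{lemma}

\begin{proof}
Since $V_t=\sum_{i\in\cS}\beta_i^{\cS}\Cov_t(\omega,X_i)$, some $i\in\cS$ has $|\Cov_t(\omega,X_i)|\geq V_t/\phi(\cS)$. The agent does at least as well as by choosing $i$, so (\ref{eq:gain}) gives $V_t-V_{t+1}\geq V_t^2/[\phi(\cS)^2(1+s_t)]$. Divide by $V_tV_{t+1}\leq V_t^2$.
\end{proof}

Fix a prior and a path of choices, and let $\cA$ be the set of signals chosen infinitely often.

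First, $\cA$ is spanning. Indeed, Lemma \ref{lem:speed}, applied to any minimal spanning set, gives $\tau_t\to\infty$ because $s_t\leq s_0$. If $\cA$ were not spanning, there would be a vector $y$ with $e'y=1$ and $c_j'y=0$ for all $j\in\cA$. Then $y'P_ty$ would be bounded, contradicting $\tau_t\leq y'P_ty$.

By Assumption \ref{ass:unique}, some $\cS$ is best in $\overline{\cA}$. It is subspace-optimal because $\overline{\cS}\subseteq\overline{\cA}$.

For $j\in\cA$, comparison with the sample mean gives $\Var_t(c_j'\theta)\leq1/m_j(t)\to0$. Each $c_i$ with $i\in\cS$ is a fixed linear combination of these $c_j$, so $s_t\to0$. Summing the inequality of Lemma \ref{lem:speed} gives $\liminf_t\tau_t/t\geq\phi(\cS)^{-2}$. Lemma \ref{lem:rigid} with $\cB=\overline{\cA}$ now yields $m(t)/t\to\lambda^{\cS}$.\qed

\subsection{Proof of Proposition \ref{prop:bounded}}\label{appx:bounded}
Only the setting of part (b) remains. Keep $\cA$ and $\cS$ from Appendix \ref{appx:b}, normalize at $\cS$, and take $y,\rho$ from Lemma \ref{lem:dual} with $\cB=\overline{\cA}$. We use the notation of Appendix \ref{appx:a}, writing $Q_t$ for the precision matrix of $\xi$ at time $t$.

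Let $t_1<t_2<\cdots$ be the times $t$ at which agent $t+1$ chooses a signal $j\notin\cS$. Let $u_l$ be the vector $v_j$ of that signal at time $t_l$. With $r=r(t)=\sum_{j\notin\cS}m_j(t)$, we have
\begin{equation}\label{eq:Qt}
Q_t=\diag(m_1(t),\dots,m_k(t))+Q_0+\sum_{l\leq r}u_lu_l'.
\end{equation}
Suppose for contradiction that $r(t)\to\infty$.

\medskip\noindent\emph{Step 1: On average, $(u_l'\one)^2$ is at most $\rho^2$.}
Let $H$ be the matrix with rows $c_1',\dots,c_k'$, so that $Q_t^{-1}=HP_t^{-1}H'$. For $w\in\R^K$ and $x=Hw$, completing the square as in (\ref{eq:square}) gives
\[
w'P_tw-x'Q_tx=(P_tw-H'Q_tx)'P_t^{-1}(P_tw-H'Q_tx)\geq0.
\]
The terms $m_i(t)x_i^2$ with $i\in\cS$ cancel on the left, and so
\[
\sum_{l\leq r}(u_l'x)^2\leq w'P_0w+\sum_{j\notin\cS}m_j(t)(c_j'w)^2.
\]
Apply this first with $w=y$, for which $x=\one$. Then apply it with $k$ fixed vectors $w$ that $H$ maps to the coordinate vectors of $\R^k$. Since counts outside $\overline{\cA}$ are bounded, we obtain
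\begin{equation}\label{eq:budget}
\sum_{l\leq r}(u_l'\one)^2\leq\rho^2r+O(1),\qquad\sum_{l\leq r}\|u_l\|^2=O(r).
\end{equation}

\medskip\noindent\emph{Step 2: The agents' choices require an average of at least $1$.}
By part (b), $r(t)=o(t)$ and $m_i(t)/t\to\lambda_i$. Hence (\ref{eq:Qt}) and (\ref{eq:budget}) give $Q_t/t\to\Lambda$, and $z_t:=tQ_t^{-1}\lambda\to\one$. By (\ref{eq:effective}), $t\sqrt{G_i}\to1$ for $i\in\cS$, while $t\sqrt{G_j}\leq|v_j'z_t|$ for every $j$. The signal chosen by agent $t_l+1$ is at least as good as those in $\cS$, so $|u_l'z_{t_l}|\geq1-o(1)$ as $l\to\infty$. The triangle inequality in $\R^r$ gives
\[
(1-o(1))\sqrt r\ \leq\ \Big(\sum_{l\leq r}(u_l'\one)^2\Big)^{1/2}+\Big(\sum_{l\leq r}\|u_l\|^2\,\|z_{t_l}-\one\|^2\Big)^{1/2}\ \leq\ \rho\sqrt r+o(\sqrt r).
\]
The last step uses (\ref{eq:budget}) and $z_{t_l}\to\one$. This contradicts $\rho<1$, so $r(t)$ is eventually constant.

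\medskip\noindent\emph{Step 3: Balance within $\cS$.}
For large $t$, all choices are in $\cS$, and (\ref{eq:Qt}) reads $Q_t=\diag(q)+E$ with $q_i=m_i(t)$ and a fixed matrix $E$. Also $n=t-r$ and $q_i/n\to\lambda_i$. Lemma \ref{lem:balance} with $\kappa=\|E\|$ therefore applies at every sufficiently late period, and the imbalance stays bounded. By (\ref{eq:twosided}), $m_i(t)=\lambda_it+O(1)$ for each $i\in\cS$.\qed

\begin{thebibliography}{99}

\bibitem[Elfving(1952)]{Elfving}
Elfving, G. (1952). Optimum allocation in linear regression theory. \emph{Annals of Mathematical Statistics} 23, 255--262.

\bibitem[Fedorov(1972)]{Fedorov}
Fedorov, V. V. (1972). \emph{Theory of Optimal Experiments}. Academic Press.

\bibitem[Fuchs(2004)]{Fuchs}
Fuchs, J.-J. (2004). On sparse representations in arbitrary redundant bases. \emph{IEEE Transactions on Information Theory} 50, 1341--1344.

\bibitem[Harman and Jur\'ik(2008)]{HJ}
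Harman, R. and T. Jur\'ik (2008). Computing $c$-optimal experimental designs using the simplex method of linear programming. \emph{Computational Statistics and Data Analysis} 53, 247--254.

\bibitem[Huntington(1928)]{Huntington}
Huntington, E. V. (1928). The apportionment of representatives in Congress. \emph{Transactions of the American Mathematical Society} 30, 85--110.

\bibitem[Liang and Mu(2018)]{LM18}
Liang, A. and X. Mu (2018). Overabundant information and learning traps. arXiv:1805.08134.

\bibitem[Liang and Mu(2020)]{LM20}
Liang, A. and X. Mu (2020). Complementary information and learning traps. \emph{Quarterly Journal of Economics} 135, 389--448.

\bibitem[Liang, Mu and Syrgkanis(2017)]{LMS}
Liang, A., X. Mu and V. Syrgkanis (2017). Optimal and myopic information acquisition. arXiv:1703.06367.

\bibitem[Mussmann(2026)]{Mussmann}
Mussmann, S. (2026). The approximation ratio for the risk of myopic Bayesian active learning for linear regression. arXiv:2607.06642.

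\bibitem[Novikoff(1962)]{Novikoff}
Novikoff, A. B. J. (1962). On convergence proofs on perceptrons. \emph{Proceedings of the Symposium on the Mathematical Theory of Automata} 12, 615--622.

\bibitem[Pukelsheim(1993)]{Pukelsheim}
Pukelsheim, F. (1993). \emph{Optimal Design of Experiments}. Wiley.

\bibitem[Schrijver(1986)]{Schrijver}
Schrijver, A. (1986). \emph{Theory of Linear and Integer Programming}. Wiley.

\bibitem[Wynn(1970)]{Wynn}
Wynn, H. P. (1970). The sequential generation of $D$-optimum experimental designs. \emph{Annals of Mathematical Statistics} 41, 1655--1664.

\bibitem[Zhang, Yin and Cheng(2012)]{ZYC}
Zhang, H., W. Yin and L. Cheng (2012). Necessary and sufficient conditions of solution uniqueness in $\ell_1$ minimization. arXiv:1209.0652.

\end{thebibliography}

\end{document}
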